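\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\pM}{\partial M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Calder\'on problem with separated sources and receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Calder\'on problem when the current is never measured where the voltage is applied. For arbitrary smooth metrics and potentials in dimension $n\ge3$, we prove that equality of two Dirichlet-to-Neumann kernels spreads along connected sets of electrode positions. With the recent solution of the anisotropic problem, this shows that a suitably normalized metric is determined by a source and a receiver that always stay apart, provided that the regions they sweep overlap. For regions that only touch, we prove uniqueness of the potential from the two open faces of a limiting Carleman weight. For regions with a gap between them uniqueness is false. It fails for smooth scalar conductivities in the unit ball, in every dimension and for any two disjoint closed caps, and it also fails there for the wave equation.
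\end{abstract}

\maketitle

\section{Introduction}

Calder\'on \cite{Cal} asked whether the conductivity of a body can be recovered from the currents produced by boundary voltages. For anisotropic conductivities in dimension $n\ge3$ the question is geometric: one wants to recover a Riemannian metric, up to a diffeomorphism, from its Dirichlet-to-Neumann map. The main tool for smooth metrics has been the \emph{limiting Carleman weights} (LCW's) of \cite{KSU,DKSU}. These weights are scarce. Angulo-Ardoy, Faraco, Guijarro and Ruiz \cite{AFGR} found obstructions to them in the Weyl and Cotton-York tensors, and showed that an open and dense set of metrics has none. A method that needs no LCW appeared in 2026. We fix some notation and recall its main theorem.

Let $M$ be a compact connected manifold with nonempty boundary, of dimension $n\ge3$ unless otherwise stated. We consider operators $L=-\Delta_g+q$ with $g$ and $q$ smooth and real, and always assume that $0$ is not a Dirichlet eigenvalue. Fix a smooth positive density $d\sigma$ on $\pM$ and define the \emph{flux} $Nu$ of a function by $Nu\,d\sigma=\partial_\nu u\,dS_g$. If $u^f$ solves $Lu=0$ with boundary value $f$, the Dirichlet-to-Neumann map is $\La f=Nu^f$. Its kernel $\La(x,y)$ with respect to $d\sigma$ is symmetric, and smooth for $x\neq y$. It is the current received at $x$ from a source at $y$. For two operators $L_1,L_2$ we write $N_j$, $u_j^f$, $\La_j$.

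\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{OAI}
Let $q_1=q_2=0$ and let $\G$ be a nonempty proper open subset of $\pM$. If $\La_1f=\La_2f$ on $\G$ for all $f\in C_c^\infty(\G)$, then $g_2=\Phi^*g_1$ for a diffeomorphism $\Phi$ of $M$ that is the identity on $\G$.
\end{thm}

By related methods, Chen, Jiang, Liu and Tao \cite[Theorem 1.1]{CJLT} proved that $g_1=g_2$ and $\La_1=\La_2$ imply $q_1=q_2$.

In both theorems the current is read where the voltage is applied, and both proofs start from the singularity of the kernel on the diagonal. What remains of the partial data problem is the case in which the sources lie in a set $\G_D$ and the receivers in a disjoint set $\G_N$. Disjoint data appear among the open problems of Kenig and Salo \cite{KS14}, even for planar domains.

The results of \cite{BU,KSU,KS13} use two sets that overlap. There are uniqueness theorems for interlaced arcs in the plane \cite{IUY}, for the two sides of an infinite slab \cite{LiU}, and for the wave equation under a condition on the eigenfunctions \cite{LO}. In the other direction, Daud\'e, Kamran and Nicoleau \cite{DKN1,DKN2} found that disjoint data have an extra gauge: if $c>0$ is $g$-harmonic and equals $1$ on $\G_D\cup\G_N$, then $g$ and $c^{4/(n-2)}g$ give the same data. They also built counterexamples beyond this gauge, on cylinders with $\G_D$ and $\G_N$ on different ends. To our knowledge the question has remained open for a smooth connected boundary, and in particular for a Euclidean ball.

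In this paper we allow any open set of pairs of electrode positions.

\begin{defn}
A \emph{measurement set} is a nonempty open set $\calO\subset\pM\times\pM$ that does not meet the diagonal. Its \emph{track} is the open set of all boundary points that occur, in either entry, in some pair of $\calO$. We say that $\calO$ is \emph{linked} through a connected component $U$ of its track if $\calO$ meets $U\times U$.
\end{defn}

A connected measurement set is linked exactly when its two projections overlap. For example, take an embedded arc $\beta:[0,2]\to\pM$, put the source at $\beta(t)$ and the receiver at $\beta(t+1)$, and let $t$ run over $[0,1]$. Any thin neighbourhood of this curve of pairs is linked. So is any thin neighbourhood of the set of antipodal pairs of a sphere.

Our first theorem says that equality of two kernels propagates as if the kernels were real analytic. Nothing is assumed about $L_1-L_2$, not even near the boundary.

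\begin{thm}\label{spread}
Suppose that $\La_1(x,y)=\La_2(x,y)$ on a measurement set $\calO$. Let $U$ and $V$ be connected components of its track, possibly equal, such that $\calO$ meets $U\times V$. Then $\La_1(x,y)=\La_2(x,y)$ for all $x\in U$ and $y\in V$ with $x\ne y$.
\end{thm}

In particular, a linked set determines the kernel arbitrarily close to the diagonal. This lets us strengthen Theorem \ref{OAI} to measurements made at a distance.

\begin{thm}\label{metrics}
Let $q_1=q_2=0$, and suppose that $\La_1(x,y)=\La_2(x,y)$ on a measurement set that is linked through $U$. Assume either that $U$ is dense in $\pM$, or that $g_1$ and $g_2$ give $\pM$ the same mean curvature on some nonempty open subset of $U$. Then $g_2=\Phi^*g_1$ for a diffeomorphism $\Phi$ of $M$ that is the identity on $U$.
\end{thm}

Some normalization is necessary when the track is not dense, because of the gauge described above. The theorem needs no LCW, so it applies to all the metrics of \cite{AFGR}. For potentials we obtain:

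\begin{cor}\label{potentials}
Let $g_1=g_2$, and suppose that $\La_1(x,y)=\La_2(x,y)$ on a measurement set that is linked through a dense subset of $\pM$. Then $\La_1=\La_2$. Hence $q_1=q_2$, by \cite{SU} for Euclidean domains and by \cite{CJLT} in general.
\end{cor}

We turn to the classical case $\calO=\G_N\times\G_D$, which is not linked. Here uniqueness fails in the simplest possible geometry. Let $B$ be the open unit ball of $\R^n$.

\begin{thm}\label{counter}
Let $n\ge2$, and let $\G_D,\G_N\subset\partial B$ be any two open spherical caps with disjoint closures. There are positive functions $m_1\ne m_2$ in $C^\infty(\overline B)$, equal near $\overline{\G_D}\cup\overline{\G_N}$, with the following property. For every $\kappa\ge0$, the operators $-\Delta+\kappa m_1$ and $-\Delta+\kappa m_2$ have the same Dirichlet-to-Neumann kernel on $\G_N\times\G_D$.
\end{thm}

The gap between the caps can be as thin as we like. For $n=2$, the Riemann mapping theorem carries the example to any two disjoint closed arcs of any smooth simply connected bounded domain.

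\begin{cor}\label{countercor}
Let $\G_D$ and $\G_N$ be as in Theorem \ref{counter}.
\begin{enumerate}
\item There are smooth scalar conductivities $\gamma_1\ne\gamma_2$ on $\overline B$, equal to $1$ on all of $\partial B$ and arbitrarily close to $1$ in $C^\infty$, such that every voltage supported in $\G_D$ produces the same current on $\G_N$ for both. If $n\ge3$, the associated metrics are not related by the gauge of \cite{DKN2} and a diffeomorphism fixing $\G_D$.
\item There are two different smooth sound speeds on $\overline B$ such that every Dirichlet source for the wave equation in $C_c^\infty((0,\infty)\times\G_D)$ produces the same Neumann data on $(0,\infty)\times\G_N$ for both.
\end{enumerate}
\end{cor}

There remains the borderline case of two sets that touch. Here LCW's come back. Following \cite{DKSU}, call $(M,g)$ \emph{admissible} if it is conformal to a compact domain in $\R\times\operatorname{int}M_0$ with the product metric, where $M_0$ is a simple manifold. The coordinate $x_1$ of the first factor is an LCW. It splits the boundary into the \emph{faces} $\pM_\pm=\{\pm\partial_\nu x_1>0\}$ and the \emph{glancing set} $Z=\{\partial_\nu x_1=0\}$.

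\begin{thm}\label{faces}
Let $(M,g)$ be admissible, and suppose that $Z$ has finite $(n-2)$-dimensional Hausdorff measure. If $g_1=g_2=g$ and $\La_1(x,y)=\La_2(x,y)$ on $\pM_-\times\pM_+$, then $q_1=q_2$.
\end{thm}

By parametric transversality, the hypothesis on $Z$ holds for every smooth bounded domain of $\R^n$ and almost every linear weight. In the ball we get an exact threshold.

\begin{cor}\label{ball}
Let $n\ge3$ and $a,b\in(-1,1)$. Sources in $\partial B\cap\{x_n>a\}$ and receivers in $\partial B\cap\{x_n<b\}$ determine every smooth potential in $\overline B$ if and only if $b\ge a$.
\end{cor}

\begin{rem}
The proof of Theorem \ref{spread} is a boundary version of the cross theorem for separately harmonic functions \cite{Zer}. That theorem is used in \cite{OAI,CJLT} to continue Green functions from a region where the coefficients are already known to agree. Such a region is also assumed in the propagation results of \cite{AU,DEHKN}. The duality argument of Lemma \ref{runge} follows \cite{RS}.

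The idea of reducing disjoint data to isospectral Sturm-Liouville problems comes from \cite{DKN1}. To realize it in the ball we use a classical system of rotational cyclidic coordinates \cite{MS}. The proof of Theorem \ref{faces} follows \cite{BU,KSU,DKSU}; the additional point is that $Z$ has zero capacity.
\end{rem}

\begin{rem}
Theorem \ref{metrics} and the last assertion of Corollary \ref{potentials} are the only statements that rely on the preprints \cite{OAI,CJLT}. We do not settle the case of two touching sets for a metric without LCW's. Nor do we decide whether two separated sets determine a generic metric.
\end{rem}

\section{Fluxes of local solutions}\label{prelim}

For $f\in L^2(\pM)$, the solution $u^f\in L^2(M)$ is characterized by
\begin{equation}\label{weak}
\int_Mu^f\,Lv\,dV=-\int_{\pM}f\,Nv\,d\sigma,\qquad v\in H^2(M)\cap H^1_0(M),
\end{equation}
and $\|u^f\|_{L^2}\le C\|f\|_{L^2}$. For $y\in\pM$ let $P_y$ be the Poisson kernel, that is, the solution with boundary value $\delta_y$. It is smooth on $M\setminus\{y\}$ and $NP_y=\La(\cdot,y)$ there. If $v$ is as in \eqref{weak} and $Lv=0$ near $y$, then
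\begin{equation}\label{poisson}
\int_MP_y\,Lv\,dV=-Nv(y).
\end{equation}

Suppose for a moment that $g_1=g_2=g$. By Green's formula, $\int h\,(\La_1-\La_2)f\,d\sigma=\int(q_1-q_2)u_1^fu_2^h\,dV$ for smooth $f,h$. Thus, for disjoint open sets $\G_D$ and $\G_N$, the two kernels agree on $\G_N\times\G_D$ if and only if
\begin{equation}\label{orth}
\int_M(q_1-q_2)\,u_1^f\,u_2^h\,dV=0\quad\text{for all }f\in L^2(\G_D),\ h\in L^2(\G_N).
\end{equation}
This condition is conformally invariant. Indeed, if $g=c^{4/(n-2)}\tilde g$, then $u\mapsto cu$ takes solutions of $-\Delta_g+q$ to solutions of $-\Delta_{\tilde g}+\tilde q$, where
\begin{equation}\label{conformal}
\tilde q=c^{4/(n-2)}q+c^{-1}\Delta_{\tilde g}c,
\end{equation}
and the integral in \eqref{orth} does not change. For a M\"obius transformation of $B$ the function $c$ is harmonic, so potentials are just composed with the map and multiplied by a fixed positive function. The same is true for conformal maps in dimension $2$.

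\begin{defn}
Let $D$ be an open subset of $M$. A \emph{local solution} of $L$ in $D$ is a function $v$, smooth up to $D\cap\pM$, such that $Lv=0$ in $D$ and $v=0$ on $D\cap\pM$. A function on an open subset of $\pM$ is an \emph{$L$-flux} if near each point it is the flux of a local solution of $L$.
\end{defn}

By elliptic regularity, the $L^2(D)$ norm of a local solution controls all its derivatives on compact subsets of $D$, up to the boundary. The $L$-fluxes form a vector space, and $\La(\cdot,y)$ is an $L$-flux on $\pM\setminus\{y\}$. They also form a quasi-analytic class:

\begin{lem}\label{qa}
An $L$-flux on a connected open set $U$ that vanishes on a nonempty open subset of $U$ vanishes identically.
\end{lem}

\begin{proof}
Let $U_0$ be the interior of the zero set and let $x\in U\cap\overline{U_0}$. Near $x$ the function is the flux of a local solution in a half-ball. This solution has zero Cauchy data on an open part of the boundary, so it vanishes by unique continuation. Hence $x\in U_0$, and $U_0=U$.
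\end{proof}

We need two quantitative forms of unique continuation. In the first one it is essential that the exponent can be taken close to $1$.

\begin{lem}\label{cauchy}
Let $D$ be a neighbourhood in $M$ of a point $x_0\in\pM$, and let $0<\theta<1$. There are a neighbourhood $D'\subset D$ of $x_0$ and a constant $C$ such that
\[
\|v\|_{L^2(D')}\le C\eps^\theta E^{1-\theta}
\]
for every local solution $v$ in $D$ with $\|Nv\|_{L^2(D\cap\pM)}\le\eps\le E$ and $\|v\|_{L^2(D)}\le E$.
\end{lem}

\begin{proof}
Choose coordinates in which $x_0=0$ and $M=\{x_n\ge0\}$, and extend the coefficients of $L$. Take $\rho$ small, with $\{|x|\le2\rho,\ x_n\ge0\}\subset D$. If $\beta$ is large, the weight $\phi=e^{-\beta(x_n+|x|^2)}-1$ satisfies the Carleman estimate
\[
\|e^{\tau\phi}w\|_{L^2}\le C\|e^{\tau\phi}Lw\|_{L^2},\qquad\tau\ge\tau_0,
\]
for all $w\in H^2$ supported in $\{|x|<\rho\}$; see \cite[Chapter VIII]{Hor}. On $M$ we have $\phi\le0$, and $\phi\le-c<0$ where $|x|\ge\rho/2$.

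Let $\chi$ be a cutoff supported in $\{|x|<\rho\}$ and equal to $1$ for $|x|\le\rho/2$. Choose $\delta\in(0,1)$ with $(1-\delta)^2=\theta$. Every derivative of $v$ is $O(E)$ on the support of $\chi$. By interpolation,
\[
\|\chi Nv\|_{H^{1/2}}\le C\eps_1,\qquad \eps_1=\eps^{1-\delta}E^{\delta}.
\]
Hence there is $\tilde v\in H^2(M)$, supported in $\{|x|<\rho\}$, with the same Cauchy data as $\chi v$ and with $\|\tilde v\|_{H^2}\le C\eps_1$. The extension of $w=\chi v-\tilde v$ by zero is in $H^2$, and $Lw=[L,\chi]v-L\tilde v$. Therefore $\|e^{\tau\phi}w\|_{L^2}\le C(\eps_1+e^{-c\tau}E)$.

On $D'=\{|x|<\rho/2,\ x_n\ge0,\ \phi>-c\delta\}$ this gives
\[
\|v\|_{L^2(D')}\le Ce^{c\delta\tau}(\eps_1+e^{-c\tau}E).
\]
Choosing $e^{c\tau}=e^{c\tau_0}E/\eps_1$, we get the bound $C\eps_1^{1-\delta}E^\delta=C\eps^\theta E^{1-\theta}$.
\end{proof}

The second one says that a point source can be imitated, near a given boundary point, by sources in any other patch at a polynomial cost.

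\begin{lem}\label{runge}
Let $x_0\ne y$ be points of $\pM$, and let $\G\subset\pM$ be a nonempty open set with $x_0\notin\overline\G$. There are a neighbourhood $D$ of $x_0$ in $M$, disjoint from $\overline\G\cup\{y\}$, constants $A,C>0$ and functions $f_k\in C_c^\infty(\G)$, $k\ge1$, such that
\[
\|u^{f_k}-P_y\|_{L^2(D)}\le C2^{-k},\qquad\|f_k\|_{L^2}\le C2^{Ak}.
\]
\end{lem}

\begin{proof}
Let $D$ be a small half-ball around $x_0$ whose closure misses $\overline\G\cup\{y\}$, so that $M\setminus\overline D$ is connected. Given $F\in L^2(D)$, let $v\in H^2\cap H^1_0$ solve $Lv=F$. Then $\|v\|_{H^2}\le C\|F\|$, and $v$ is a local solution in $M\setminus\overline D$. We claim that for some $\beta\in(0,1)$
\begin{equation}\label{holder}
|Nv(y)|\le C\|Nv\|_{L^2(\G)}^\beta\|F\|^{1-\beta}.
\end{equation}

Lemma \ref{cauchy}, applied at a point of $\G$, gives a bound of this form for the $L^2$ norm of $v$ on an interior ball. The three-spheres inequality carries it, with a smaller exponent, along a chain of balls in $M\setminus\overline D$ that leads to $y$. Near $y$ we extend $v$ oddly in boundary normal coordinates. The extension solves an equation with Lipschitz leading coefficients and a bounded potential, for which the three-spheres inequality still holds \cite{ARRV}. So the bound holds for the $L^2$ norm of $v$ in a neighbourhood of $y$. Boundary regularity now gives \eqref{holder}.

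With $A=(1-\beta)/\beta$, Young's inequality turns \eqref{holder} into
\[
|Nv(y)|\le C\big(2^{Ak}\|Nv\|_{L^2(\G)}+2^{-k}\|F\|\big).
\]
By the Hahn-Banach theorem there are $f_k\in L^2(\G)$ and $e_k\in L^2(D)$, with $\|f_k\|\le C2^{Ak}$ and $\|e_k\|\le C2^{-k}$, such that
\[
-Nv(y)=-\int_\G f_k\,Nv\,d\sigma+\int_De_kF\,dV\qquad\text{for all }F\in L^2(D).
\]
By \eqref{weak} and \eqref{poisson} this means that $P_y=u^{f_k}+e_k$ on $D$. Finally, replace $f_k$ by a function in $C_c^\infty(\G)$ within distance $2^{-k}$ of it in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{spread}}

A priori the kernels $\La_1$ and $\La_2$ belong to two unrelated quasi-analytic classes, so their difference has no unique continuation property. The key observation is that a measurement at $x_0$, with the source in any one patch, puts both kernels in the same class near $x_0$ for \emph{every} position of the source.

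\begin{prop}\label{class}
Suppose that $\La_1(x,y)=\La_2(x,y)$ on $\G'\times\G$, where $\G'$ and $\G$ are nonempty open subsets of $\pM$ with disjoint closures. Then, for every $y\in\pM$, the function $\La_2(\cdot,y)$ is an $L_1$-flux on $\G'\setminus\{y\}$.
\end{prop}

\begin{proof}
Let $x_0\in\G'\setminus\{y\}$. Apply Lemma \ref{runge} to $L_2$, and let $D$, $A$, $f_k$ be its output. Choose a neighbourhood $D_0$ of $x_0$ with $\overline{D_0}\subset D$ and $D_0\cap\pM\subset\G'$. The difference between $u_2^{f_k}$ and the Poisson kernel of $L_2$ at $y$ is a local solution of $L_2$ in $D$, of norm $O(2^{-k})$. Since $\La_1f_k=\La_2f_k$ on $\G'$, boundary regularity gives
\begin{equation}\label{fluxlimit}
\|N_1u_1^{f_k}-\La_2(\cdot,y)\|_{L^2(D_0\cap\pM)}\le C2^{-k}.
\end{equation}
The functions $v_k=u_1^{f_{k+1}}-u_1^{f_k}$ are local solutions of $L_1$ in $D_0$, and
\[
\|N_1v_k\|_{L^2(D_0\cap\pM)}\le C2^{-k},\qquad\|v_k\|_{L^2(D_0)}\le C2^{Ak}.
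\]
Choose $\theta<1$ so close to $1$ that $\eta=\theta-A(1-\theta)>0$. By Lemma \ref{cauchy} for $L_1$, there is a neighbourhood $D'$ of $x_0$ on which $\|v_k\|_{L^2(D')}\le C2^{-\eta k}$. Hence $u_1^{f_k}$ converges in $L^2(D')$, and therefore smoothly on compact subsets of $D'$. The limit is a local solution of $L_1$. By \eqref{fluxlimit} its flux is $\La_2(\cdot,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
Write $K=\La_1-\La_2$, and let $\Sigma$ be the track. Since $K$ is symmetric, every point of $\Sigma$ lies in a set $\G'$ as in Proposition \ref{class}. It follows that $K(\cdot,y)$ is an $L_1$-flux on $\Sigma\setminus\{y\}$ for every $y\in\pM$.

Choose nonempty open sets $U_0\subset U$ and $V_0\subset V$ with $U_0\times V_0\subset\calO$. Removing a point does not disconnect $U$ or $V$, because $\dim\pM\ge2$. For $y\in V_0$ the function $K(\cdot,y)$ vanishes on $U_0$. By Lemma \ref{qa} it vanishes on $U\setminus\{y\}$. Now let $x\in U$. We have just seen that $K(\cdot,x)=K(x,\cdot)$ vanishes on $V_0\setminus\{x\}$. By Lemma \ref{qa} again, it vanishes on $V\setminus\{x\}$.
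\end{proof}

\subsection{Proof of Theorem \ref{metrics}}
By Theorem \ref{spread}, the kernel of $K=\La_1-\La_2$ on $U\times U$ is supported on the diagonal. As $K$ is a pseudodifferential operator of order $1$, it acts on $U$ as a differential operator of order at most $1$. It is real and symmetric, so its first order part vanishes. Thus, on $U$, the operator $K$ is multiplication by a smooth function $b$.

Suppose that $U$ is dense. By continuity, the kernel of $K$ vanishes at all pairs of distinct boundary points, so $K$ is a multiplication operator on all of $\pM$. Since $\La_j1=0$, we get $b=0$.

Suppose instead that the mean curvatures agree on a nonempty open subset of $U$. Write $g_j=dt^2+h_j(t)$ in the respective boundary normal coordinates. The principal symbol of $\La_j$ is $|\xi|_{h_j}\,dS_{g_j}/d\sigma$. Its square determines $(\det h_j)h_j^{-1}$, and hence $h_j$ because $n\ge3$. So $h_1=h_2=h$ on $U$ at $t=0$.

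By \cite{LU}, the term of order zero in the symbol of $f\mapsto\partial_\nu u_j^f$ is
\[
\tfrac14\big(\tr_h\partial_th_j-\partial_th_j(e,e)\big),\qquad e=\xi^\sharp/|\xi|_h,
\]
plus terms that depend only on $h$ at $t=0$. With $S=\partial_t(h_1-h_2)|_{t=0}$ we find that $b\,d\sigma/dS_{g_1}=\frac14(\tr_hS-S(e,e))$ for every unit vector $e$. Averaging over $e$ shows that $b$ is a multiple of $\tr_hS$. So $b=0$ where the mean curvatures agree.

In both cases there is a small open set $\G\subset U$ with $\La_1f=\La_2f$ on $\G$ for all $f\in C_c^\infty(\G)$. Theorem \ref{OAI} gives a diffeomorphism $\Phi$ with $g_2=\Phi^*g_1$ and $\Phi|_\G=\mathrm{id}$.

It remains to see that $\Phi$ fixes $U$. For $f\in C_c^\infty(\G)$ we have $u_2^f=u_1^f\circ\Phi$. Hence, for $x\in U$ and $y\in\G\setminus\{x,\Phi(x)\}$,
\[
\La_1(x,y)=\La_2(x,y)=J(x)\La_1(\Phi(x),y),
\]
where $J=\Phi^*d\sigma/d\sigma$. In terms of the Poisson kernels of $g_1$, the harmonic function $P_x-J(x)P_{\Phi(x)}$ has zero Cauchy data on an open subset of $\G$, so it vanishes. Its boundary value is $\delta_x-J(x)\delta_{\Phi(x)}$, and therefore $\Phi(x)=x$. \qed

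\subsection{Proof of Corollary \ref{potentials}}
As in the previous proof, $\La_1-\La_2$ is a multiplication operator on $\pM$. When $g_1=g_2$ this difference is a pseudodifferential operator of order $-1$, so it is zero. \qed

\section{Examples of non-uniqueness in the ball}

In this section we prove Theorem \ref{counter}. Two disjoint closed caps are bounded by ultraparallel hyperplanes of the Poincar\'e ball. A M\"obius transformation moves their common perpendicular to the $x_n$-axis, with its midpoint at the origin. By the conformal invariance of \eqref{orth}, we may therefore assume that
\[
\G_D=\partial B\cap\{x_n>\sin\alpha\},\qquad\G_N=\partial B\cap\{x_n<-\sin\alpha\},\qquad0<\alpha<\pi/2.
\]
Let $x\mapsto x^*$ be the reflection in $\{x_n=0\}$. The two media will be mirror images of each other.

\subsection{Coordinates adapted to the two caps}
The polynomial
\[
p(\xi)=1-2\cos(2\alpha)\,\xi^2+\xi^4
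\]
has zeros $\pm e^{\pm i\alpha}$. The Schwarz-Christoffel map
\[
w=t+is=\int_0^\xi p(\zeta)^{-1/2}\,d\zeta
\]
is odd and commutes with conjugation. It takes the closed unit disc homeomorphically onto a rectangle $\{|t|\le a,\ |s|\le b\}$, and is holomorphic except at the four zeros of $p$. The arcs $\{\pm\operatorname{Im}\xi>\sin\alpha\}$ go to the sides $s=\pm b$, and the half-disc $\operatorname{Re}\xi>0$ goes to $t>0$. By reflection, the inverse map $\xi(w)$ is holomorphic near the closed rectangle. It satisfies $(\xi')^2=p(\xi)$. We write $\rho=\operatorname{Re}\xi$.

\begin{lem}\label{separate}
For $0<t\le a$ and $|s|\le b$,
\[
\frac{|\xi'|^2}{\rho^2}=V_0(s)+W_0(t),\qquad\frac{|\xi'|^2}{(1+|\xi|^2)^2}=V_1(s)+W_1(t),
\]
where $V_0$, $V_1$, $W_0-t^{-2}$ and $W_1$ are smooth even functions.
\end{lem}

\begin{proof}
Put $u=\xi(w)$ and $v=\bar u$, and write $\partial=\partial_w$. Then $(\partial u)^2=p(u)$ and $\partial^2u=p'(u)/2$, and the same holds for $v$ with $\bar\partial$. Expanding, we find
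\begin{align*}
(\partial^2-\bar\partial^2)\log(u+v)&=\frac{p'(u)-p'(v)}{2(u+v)}-\frac{p(u)-p(v)}{(u+v)^2}=u^2-v^2,\\
(\partial^2-\bar\partial^2)\log(1+uv)&=\frac{vp'(u)-up'(v)}{2(1+uv)}-\frac{v^2p(u)-u^2p(v)}{(1+uv)^2}=u^2-v^2.
\end{align*}
The right hand side is annihilated by $\partial\bar\partial$. The two functions in the statement are $-4\partial\bar\partial\log(u+v)$ and $\partial\bar\partial\log(1+uv)$. So both are annihilated by $\partial^2-\bar\partial^2=-i\partial_t\partial_s$, and both split as claimed.

They are even in $s$, because $\xi(\bar w)=\overline{\xi(w)}$. Normalize $V_0(0)=V_1(0)=0$. Then $W_0=(\xi'/\xi)^2$ and $W_1=(\xi')^2/(1+\xi^2)^2$ on the real axis, where $\xi(t)=t+O(t^3)$ is odd. This gives the remaining assertions.
\end{proof}

Let first $n\ge3$. Write a point of $\overline B$ as $x=(\rho\,\omega,x_n)$ with $\rho\ge0$ and $\omega\in S^{n-2}$, and set $\xi=\rho+ix_n$. In the coordinates $(s,t,\omega)$ the closures of $\G_D$ and $\G_N$ are $\{s=b\}$ and $\{s=-b\}$. The band between them is $\{t=a\}$, and the axis is $\{t=0\}$. Moreover
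\[
s(x^*)=-s(x),\qquad|\nabla s|^2=|\xi'|^{-2},\qquad dx=\rho^{n-2}|\xi'|^2\,ds\,dt\,d\omega.
\]
Since $s$ is even in $\rho$, it is a smooth function on $\overline B$ away from the rims of the two caps. Choose any nonnegative $Q\in C_c^\infty((-b,b))$ that is not even, and define
\[
m_1(x)=(1+|x|^2)^{-2}+Q(s)\,|\nabla s|^2,\qquad m_2(x)=m_1(x^*).
\]
These functions are smooth and positive on $\overline B$. They are different, and they agree near the closed caps. Fix $\kappa\ge0$ and put $q_j=\kappa m_j$.

\subsection{Separated solutions}
Let $Y$ be a real spherical harmonic of degree $\ell$ on $S^{n-2}$, and put $\mu=(\ell+\frac{n-3}2)^2-\frac14$. Off the axis, the function $\rho^{-(n-2)/2}F(\rho,x_n)Y(\omega)$ solves $(-\Delta+q_1)u=0$ if and only if
\[
-(\partial_\rho^2+\partial_{x_n}^2)F+\mu\rho^{-2}F+q_1F=0.
\]
We multiply by $|\xi'|^2$ and use Lemma \ref{separate}. It follows that
\begin{equation}\label{mode}
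u=\rho^{-(n-2)/2}\,\psi(s)\,\phi(t)\,Y(\omega)
\end{equation}
is a solution off the axis whenever, for some constant $\lambda$,
\begin{align}
-\phi''+(\mu W_0+\kappa W_1)\phi&=\lambda\phi,\label{eqt}\\
-\psi''+(\mu V_0+\kappa V_1+\kappa Q)\psi&=-\lambda\psi.\label{eqs}
\end{align}

The substitution $\phi=t^{\ell+(n-2)/2}\phi_0$ turns \eqref{eqt} into the radial eigenvalue equation for $-\Delta+\mu(W_0-t^{-2})+\kappa W_1$ in the ball of radius $a$ of $\R^{2\ell+n-1}$. This operator has a smooth potential. Its radial Dirichlet eigenfunctions give, for each $\ell$, a real orthonormal basis of $L^2(0,a)$ made of solutions of \eqref{eqt} with $\phi(a)=0$ and $\phi_0$ smooth on $[0,a]$. Let $\phi$ run over this basis, and $Y$ over a real orthonormal basis of spherical harmonics. For each pair $(Y,\phi)$, let $\psi$ solve \eqref{eqs} with $\psi(-b)=0$ and $\psi'(-b)=1$.

The function $\rho$ is odd in $t$, and $\partial_t\rho=\xi'>0$ at $t=0$. Hence $t/\rho$ is continuous, and so is
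\[
u=(t/\rho)^{(n-2)/2}\,\psi(s)\,\phi_0(t)\,t^\ell Y(\omega)
\]
on all of $\overline B$. The axis has codimension at least $2$, so it is removable for bounded solutions. Thus $u$ solves the equation in $B$. Because $q_1\ge0$, the maximum principle shows that $u=u_1^f$, where $f$ is the boundary value of $u$.

This boundary value vanishes outside $\G_D$, and on $\G_D$ it equals $\psi(b)\rho^{-(n-2)/2}\phi Y$. We have $\psi(b)\ne0$, since otherwise $u$ would vanish. The products $\phi Y$ are an orthonormal basis of $L^2(dt\,d\omega)$. The area element of $\G_D$ is $\rho^{n-2}|\xi'|\,dt\,d\omega$, with $|\xi'|$ bounded. Therefore \emph{the boundary values of the solutions \eqref{mode} span a dense subspace of $L^2(\G_D)$}.

By reflection, the functions $u(x^*)$ solve $(-\Delta+q_2)u=0$, and their boundary values span a dense subspace of $L^2(\G_N)$.

\subsection{Proof of Theorem \ref{counter}}
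By density and continuity, it is enough to check \eqref{orth} for $u(x)$ and $\tilde u(x^*)$, where $u$ and $\tilde u$ are two of the solutions \eqref{mode}. We have
\begin{multline*}
\int_B(q_1-q_2)\,u(x)\,\tilde u(x^*)\,dx\\
=\kappa\int_{-b}^b\big(Q(s)-Q(-s)\big)\psi(s)\tilde\psi(-s)\,ds\;\int_0^a\phi\,\tilde\phi\,dt\;\int_{S^{n-2}}Y\tilde Y\,d\omega.
\end{multline*}
The last factor vanishes unless $Y=\tilde Y$. In that case the middle factor vanishes unless $\phi=\tilde\phi$. But then $\psi=\tilde\psi$, and the first integrand is odd in $s$. So the integral is always zero, and the theorem follows for $n\ge3$.

For $n=2$ we put $\xi=x_1+ix_2$, use the whole rectangle, and define $m_j$ by the same formula. The separated solutions are $\psi(s)\phi(t)$, where $\phi$ is a Dirichlet eigenfunction of $-\partial_t^2+\kappa W_1$ on $(-a,a)$ and $\psi$ solves \eqref{eqs} with $\mu=0$. The rest of the argument is unchanged. \qed

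\subsection{Proof of Corollary \ref{countercor}}
(1) Fix $\kappa>0$. Let $v_j$ solve $(-\Delta+\kappa m_j)v_j=0$ with $v_j=1$ on $\partial B$. Then $v_j>0$, and $v_j\to1$ in $C^\infty$ as $\kappa\to0$. Put $\gamma_j=v_j^2$. These conductivities are different, because $\kappa m_j=\Delta v_j/v_j$. A function $u$ solves $\operatorname{div}(\gamma_j\nabla u)=0$ exactly when $v_ju$ solves the Schr\"odinger equation, and on the boundary
\[
\gamma_j\partial_\nu u=\partial_\nu(v_ju)-u\,\partial_\nu v_j.
\]
If $u|_{\partial B}$ is supported in $\G_D$, the last term vanishes on $\G_N$. So the currents agree there.

For $n\ge3$ the associated metrics are $g_j=v_j^{4/(n-2)}|dx|^2$. Suppose that $g_2=\Phi^*(c^{4/(n-2)}g_1)$, where $c$ is $g_1$-harmonic and $\Phi$ fixes $\G_D$. By Liouville's theorem $\Phi$ is a M\"obius transformation of $B$, hence the identity. Then $v_2=cv_1$ solves both Schr\"odinger equations, which contradicts $m_1\ne m_2$.

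(2) Take the speeds $m_j^{-1/2}$, that is, the equations $m_j\partial_T^2u=\Delta u$ with zero initial data. By conservation of energy, the solutions and their derivatives are bounded in time. Their Laplace transforms at $\tau>0$ solve $(-\Delta+\tau^2m_j)\hat u=0$, with the same boundary value supported in $\G_D$. By Theorem \ref{counter}, the two sets of Neumann data on $\G_N$ have the same Laplace transform for every $\tau>0$. Hence they are equal. \qed

\section{Touching sets on manifolds with LCW's}

We now prove Theorem \ref{faces}. By \eqref{conformal} we may assume that $g=dx_1^2+g_0$ is the product metric. We write $\nu_1=\partial_\nu x_1$, and $L_\tau=e^{\tau x_1}Le^{-\tau x_1}$ for $L=-\Delta_g+q$.

\subsection{Solutions that vanish on one face}
The next lemma is the dual form of the Carleman estimate of \cite{BU}. We include its short proof in order to keep track of the weight at the glancing set.

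\begin{lem}\label{solve}
Let $\tau$ be large, let $F\in L^2(M)$, and let $h$ be a function on $\pM_-$ with $|\nu_1|^{-1/2}h\in L^2(\pM_-)$. There are $R\in L^2(M)$ and $\tilde h\in L^2(\pM)$, with $\tilde h=h$ on $\pM_-$ and $\tilde h=0$ on $Z$, such that
\[
\int_MR\,L_\tau v\,dV=\int_MFv\,dV-\int_{\pM}\tilde h\,\partial_\nu v\,dS,\qquad v\in H^2\cap H^1_0,
\]
and $\|R\|\le C\big(\tau^{-1}\|F\|+\tau^{-1/2}\||\nu_1|^{-1/2}h\|\big)$, with $C$ independent of $\tau$, $F$, $h$.
\end{lem}

\begin{proof}
For $q=0$ we have $L_\tau=-(\Delta_g+\tau^2)+2\tau\partial_1$. Since $\partial_1$ is parallel and $v$ vanishes on the boundary, integration by parts gives
\[
\|L_\tau v\|^2=\|(\Delta_g+\tau^2)v\|^2+4\tau^2\|\partial_1v\|^2-2\tau\int_{\pM}\nu_1|\partial_\nu v|^2\,dS.
\]
We use $\|v\|\le C\|\partial_1v\|$ and absorb the potential. For large $\tau$ this yields
\[
\tau^2\|v\|^2+\tau\int_{\pM_-}|\nu_1||\partial_\nu v|^2\,dS\le C\|L_\tau v\|^2+C\tau\int_{\pM_+}\nu_1|\partial_\nu v|^2\,dS.
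\]
Therefore
\[
\big(L_\tau v,\ (\tau\nu_1)^{1/2}\partial_\nu v|_{\pM_+}\big)\longmapsto\int_MFv\,dV-\int_{\pM_-}h\,\partial_\nu v\,dS
\]
is a well defined functional on a subspace of $L^2(M)\times L^2(\pM_+)$, and its norm satisfies the bound stated for $R$. Represent it by a pair $(R,h_+)$ of the same norm, and put $\tilde h=(\tau\nu_1)^{1/2}h_+$ on $\pM_+$.
\end{proof}

Let $(r,\vartheta)$ be polar normal coordinates in $M_0$ centred at a point of $\partial M_0$. They are smooth on $M$, because $M_0$ is simple and $M$ projects to its interior. Put $z=x_1+ir$, so that $\langle dz,dz\rangle=0$. For $\lambda\in\R$ and a smooth function $b(\vartheta)$, the amplitudes
\[
a_1=(\det g)^{-1/4}e^{i\lambda z}\,b(\vartheta),\qquad a_2=(\det g)^{-1/4}
\]
solve the transport equation $2\langle dz,da\rangle+(\Delta_gz)a=0$, as in \cite{DKSU}.

We cannot cancel $a_1$ on the whole face $\pM_-$ directly, because $|\nu_1|^{-1/2}a_1$ is in general not square integrable there. However, a compact set of finite $(n-2)$-dimensional Hausdorff measure has zero $H^1$ capacity \cite[Section 4.7]{EG}. So for every $\eps>0$ there is a smooth function $\chi$ that vanishes near $Z$ and satisfies $\|1-\chi\|_{H^1(M)}\le\eps$. Put
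\[
A=e^{i\tau r}\chi a_1,\qquad F=-e^{-\tau x_1}L_1(e^{\tau x_1}A),\qquad h=-A|_{\pM_-}.
\]
By the eikonal and transport equations,
\[
F=-e^{i\tau r}\big(L_1(\chi a_1)-2\tau a_1\langle dz,d\chi\rangle\big).
\]
Hence $\|F\|\le C_\chi+C\eps\tau$ and $\||\nu_1|^{-1/2}h\|\le C_\chi$, where $C$ does not depend on $\chi$.

Let $R$ and $\tilde h$ be given by Lemma \ref{solve} for $L_1$. Green's formula shows that $e^{\tau x_1}(A+R)$ satisfies \eqref{weak} with $f=e^{\tau x_1}(A+\tilde h)$. This function $f$ vanishes on $\pM_-\cup Z$. We have thus found $f\in L^2(\pM_+)$ with
\[
u_1^f=e^{\tau z}(\chi a_1+R_1),\qquad\limsup_{\tau\to\infty}\|R_1\|_{L^2}\le C\eps.
\]
Replacing $z$ by $-z$, and so exchanging the faces, we find in the same way $f'\in L^2(\pM_-)$ with
\[
u_2^{f'}=e^{-\tau z}(\chi a_2+R_2),\qquad\limsup_{\tau\to\infty}\|R_2\|_{L^2}\le C\eps.
\]

\subsection{Proof of Theorem \ref{faces}}
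Insert these solutions in \eqref{orth}. Letting first $\tau\to\infty$ and then $\eps\to0$, we obtain $\int_M(q_1-q_2)a_1a_2\,dV=0$. Extend $q_1-q_2$ by zero and put
\[
G_\lambda(x')=\int_\R(q_1-q_2)(x_1,x')\,e^{i\lambda x_1}\,dx_1,\qquad x'\in M_0.
\]
Our identity reads
\[
\iint G_\lambda(r,\vartheta)\,e^{-\lambda r}\,b(\vartheta)\,dr\,d\vartheta=0,
\]
for every $b$ and every centre on $\partial M_0$. On a simple manifold, an integrable function with this property vanishes when $|\lambda|$ is small enough \cite[Lemma 5.1]{DKS}. Thus $G_\lambda=0$ for small $\lambda$. Since $G_\lambda$ is entire in $\lambda$, it vanishes for all $\lambda$, and $q_1=q_2$. \qed

\subsection{Proof of Corollary \ref{ball}}
If $b<a$, the two caps have disjoint closures and Theorem \ref{counter} applies. If $b\ge a$, the data include those for the complementary caps $\{x_n>a\}$ and $\{x_n<a\}$. A M\"obius transformation takes these caps to opposite hemispheres and preserves \eqref{orth}. The hemispheres are the faces of a linear weight, so Theorem \ref{faces} applies. \qed

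\end{document}
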